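\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[top=3cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\Areg}{$(\mathbf{A_{reg}})$}
\newcommand{\Agr}{$(\mathbf{A_{gr}})$}

\title{A short proof of existence for quadratic reflected BSDEs\\
driven by a continuous martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lionnet's existence and uniqueness theorem for quadratic reflected BSDEs in a continuous filtration, with a bounded terminal value and an obstacle bounded above. From any supersolution, one Snell envelope produces a smaller supersolution, and this step removes a fixed fraction of the excess over every other supersolution. The iterates therefore converge uniformly, at a geometric rate, and their limit solves the equation. No result on BSDEs is used, and the data are neither approximated nor split. Drivers that are Lipschitz, slightly superlinear or monotone in $Y$ are covered by the same argument.
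\end{abstract}

\section{Introduction}

A reflected backward stochastic differential equation (reflected BSDE) asks for a process $Y$ with a given drift and terminal value, kept above an obstacle $L$ by an increasing process $K$ that acts only on contact. We consider the equation
\begin{equation}\label{eq:rbsde}
\left\{\begin{aligned}
&dY=-dV(Y,N)-dK+dN,\qquad Y_T=\xi,\\
&Y\ge L,\qquad dK\ge0,\qquad 1_{\{Y>L\}}\,dK=0,
\end{aligned}\right.
\end{equation}
where the martingale $N=\int Z\,dM+N^\perp$ is decomposed along a reference martingale $M$ and
\[
dV(Y,N)_t=f(t,Y_t,Z_t\sigma_t)\,dC_t+d\br{\nu,N^\perp}_t+g_t\,d\br{N^\perp}_t .
\]
The drift may grow quadratically both in $Z$ and in $N^\perp$.

\paragraph*{}
The Lipschitz, Brownian case was solved by El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EKPPQ}. For quadratic drivers, the most common method goes back to Kobylanski \cite{Kob}: one approximates the driver, solves the approximate equations, and passes to the limit by a monotone stability theorem. It was carried over to reflected Brownian equations by Kobylanski, Lepeltier, Quenez and Torr\`es \cite{KLQT} and Xu \cite{Xu}, and to non-reflected equations in a continuous filtration by Morlais \cite{Morlais} and Barrieu and El Karoui \cite{BEK}. Recent Brownian results with obstacle are in Zheng \cite{Zheng}. Briand and Elie \cite{BE} found a shorter route for Brownian equations without obstacle, which rests on the Lipschitz theory and on Malliavin calculus.

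Tevzadze \cite{Tev} instead solves the equation for small data by a contraction in $BMO$, and then adds up small perturbations. With this method Lionnet \cite[Theorems 11, 13 and 14]{Lio} proved existence for \eqref{eq:rbsde} in the generality above. His proof treats in turn small data without linear terms, small data with linear terms, and perturbation equations, which are no longer reflected BSDEs. It then translates the obstacle and splits the data. When $f$ is not Lipschitz in $y$, the procedure is run again with an a priori bound.

Here we prove these existence theorems by a single monotone iteration. The tools are the It\^o--Tanaka formula, Girsanov's theorem for a $BMO$ martingale, and the Snell envelope of a bounded process. There is no preliminary class of BSDEs to solve, no smallness condition and no compactness argument, and $BMO$ norms under different measures are never compared.

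\paragraph*{}
Several ingredients are borrowed. The exponential estimate of Proposition \ref{prop:bmo} is standard (see \cite[Proposition 1]{Lio}). Removing linear terms by a $BMO$ change of measure comes from Hu, Imkeller and M\"uller \cite{HIM}, and our measure is the one used for perturbations in \cite{Tev,Lio}. The barriers come from an ordinary differential equation, as in Lepeltier and San Martin \cite{LSM} and in \cite{KLQT,Zheng}. Looking for the least supersolution is Perron's idea; for BSDEs see Peng and Xu \cite{PX} and Drapeau, Heyne and Kupper \cite{DHK}. Obtaining a geometric rate by gaining a fixed fraction of the gap recalls the argument of Hanouzet and Joly \cite{HJ} for quasi-variational inequalities.

Linearizing at the current iterate is the principle of policy iteration, studied through BSDEs by Kerimkulov, \v{S}i\v{s}ka and Szpruch \cite{KSS}. The closest scheme we know is that of Possama\"i and Tangpi \cite{PT}, whose steps are explicit entropic equations under a changed measure. It concerns Brownian control problems without obstacle, and approximates a solution that is known to exist and is assumed to have a bounded $Z$. What we believe to be new is the step of Proposition \ref{prop:step} and its use as a proof of existence.

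\paragraph*{}
Section \ref{sec:setting} gives the assumptions and linearizes the drift. Section \ref{sec:comparison} contains the main computation and deduces comparison and uniqueness from it. In section \ref{sec:existence} the same computation gives existence (Theorem \ref{thm:main}). Section \ref{sec:cases} checks that the three theorems of \cite{Lio} are special cases, and shows that a weight left implicit in one of them is necessary.

\section{Setting}\label{sec:setting}

\paragraph{Framework and assumptions.}\ \\
The filtration $(\F_t)$ satisfies the usual conditions and, as in \cite{Tev,Lio}, all its martingales are continuous. Processes are defined on $[0,T]$, where $T$ is a bounded stopping time. Local martingales denoted by $M$, $N$ or $\nu$ start from $0$. We say that an increasing process $H$ has \emph{bounded potential} if $E[H_T-H_\tau|\F_\tau]$ is bounded uniformly over stopping times $\tau\le T$. Thus $N\in BMO$ means that $\br N$ has bounded potential.

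The martingale $M$ is $d$-dimensional, with $d\br M=\sigma\sigma^*dC$ for a continuous adapted increasing process $C$ and a progressive invertible matrix $\sigma$. Each local martingale can be written $N=\int Z\,dM+N^\perp$ with $\br{M,N^\perp}=0$, and then
\[
d\br N=|Z\sigma|^2dC+d\br{N^\perp}.
\]

The coefficient $f(\omega,t,y,z)$ is measurable for the product of the progressive and Borel $\sigma$-fields. The martingale $\nu\in BMO$ is orthogonal to $M$, the process $g$ is progressive and bounded, and $\xi\in L^\infty(\F_T)$. The obstacle $L$ is continuous, adapted and bounded above. It satisfies $L_T\le\xi$, without which \eqref{eq:rbsde} has no solution.

Let $r,h\ge0$ be progressive processes such that $A=\int_0^\cdot r^2dC$ is bounded by a constant $a$ and $\int_0^\cdot h^2dC$ has bounded potential. We assume the following.
\begin{itemize}
\item[\Areg] $f$ is differentiable in $z$, and for each $R\ge1$ there is $\lambda\ge1\vee\|g\|_\infty$ such that, for $|y|,|y'|\le R$ and all $z,z'$,
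\begin{gather*}
|f(t,y,z)-f(t,y',z)|\le\lambda r_t^2|y-y'|,\\
|f_z(t,y,0)|\le\lambda h_t,\qquad |f_z(t,y,z)-f_z(t,y,z')|\le\lambda|z-z'|.
\end{gather*}
\item[\Agr] $|f(t,0,0)|\le r_t^2$ and $\operatorname{sgn}(y)f(t,y,0)\le r_t^2\varphi(|y|)$, where $\varphi:\R_+\to[1,\infty)$ is continuous and $\int_0^\infty dy/\varphi(y)=\infty$.
\end{itemize}

\paragraph{Supersolutions and subsolutions.}\ \\
A bounded continuous semimartingale $Y$ determines its local martingale part $N$, and hence the process of finite variation
\[
K=Y_0-Y-V(Y,N)+N .
\]
The letters $N$ and $K$ always have this meaning, and $N',K'$ belong to $Y'$. We call $Y$
\begin{itemize}
\item a \emph{supersolution} if $Y\ge L$, $Y_T\ge\xi$ and $dK\ge0$;
\item a \emph{subsolution} if $N\in BMO$, $Y_T\le\xi$ and $1_{\{Y>L\}}dK\le0$.
\end{itemize}
A \emph{solution} of \eqref{eq:rbsde} is a supersolution with $Y_T=\xi$ and $1_{\{Y>L\}}dK=0$. In particular, solutions are bounded by definition.

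\paragraph{Two classical results.}
\begin{itemize}
\item[(a)] If $\Gamma\in BMO$, then $\mathcal E(\Gamma)$ is a uniformly integrable martingale \cite[Theorem 2.3]{Kaz}. So $Q=\mathcal E(\Gamma)_T\cdot P$ is a probability equivalent to $P$, and its martingales are again continuous.
\item[(b)] Let $\Pi$ be a bounded continuous adapted process and let $\eta\in L^\infty(\F_T)$ satisfy $\eta\ge\Pi_T$. There is a smallest continuous $Q$-supermartingale $S$ with $S\ge\Pi$ and $S_T\ge\eta$, called the Snell envelope of $(\Pi,\eta)$. It satisfies $S_T=\eta$, and the increasing process $J$ of its Doob--Meyer decomposition satisfies $1_{\{S>\Pi\}}dJ=0$.
\end{itemize}
For (b) with $\eta=\Pi_T$, see \cite[Chapter 2]{ElK} or \cite[Appendix D]{KS}. For general $\eta$, apply that case to $\Pi\vee m$, where $m_t=E_Q[\eta|\F_t]$. The set $\{S=m\}$ carries no mass of $dJ$, because the nonnegative supermartingale $S-m$ stays at $0$ once it reaches $0$.

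\paragraph{Linearization of the drift.}\ \\
Fix $R\ge1$ and the corresponding $\lambda$. For a continuous adapted process $Y$ with $|Y|\le R$ and a local martingale $N$, set
\[
\Gamma=\int f_z(t,Y,Z\sigma)\sigma^{-1}dM+\nu+2\int g\,dN^\perp .
\]
The process $H=A+\int h^2dC+\br\nu$ has bounded potential. For $|y|\le R$ the assumptions give
\[
|f(t,y,z)|\le(1+\lambda R)r_t^2+\lambda h_t|z|+\tfrac\lambda2|z|^2,\qquad
|f_z(t,y,z)|\le\lambda(h_t+|z|).
\]
Together with the Kunita--Watanabe inequality, this yields a constant $c=c(R,\lambda)$ such that
\begin{equation}\label{eq:growth}
|dV(Y,N)|+d\br\Gamma\le c\,(dH+d\br N).
\end{equation}
If $(Y',N')$ is a second such pair, then
\begin{equation}\label{eq:taylor}
\big|dV(Y',N')-dV(Y,N)-d\br{\Gamma,N'-N}\big|\le\lambda\big(|Y'-Y|\,dA+d\br{N'-N}\big).
\end{equation}
Indeed, the measure inside the absolute value equals
\[
\big[f(t,Y',Z'\sigma)-f(t,Y,Z\sigma)-f_z(t,Y,Z\sigma)\cdot(Z'-Z)\sigma\big]dC+g\,d\br{(N'-N)^\perp},
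\]
and by \Areg{} the bracket is at most $\lambda r^2|Y'-Y|+\frac\lambda2|(Z'-Z)\sigma|^2$ in absolute value.

\paragraph{BMO bound for supersolutions.}

\begin{proposition}\label{prop:bmo}
If $Y$ is a supersolution, then $K+\br N$ has bounded potential. The bound is uniform over supersolutions with $|Y|\le R$.
\end{proposition}

\begin{proof}
Let $\beta=2c+2$. By It\^o's formula and \eqref{eq:growth},
\[
d(e^{-\beta Y})=\beta e^{-\beta Y}\big(dV+dK+\tfrac\beta2d\br N-dN\big)
\ge\beta e^{-\beta Y}\big(dK+d\br N-c\,dH-dN\big).
\]
After localization and monotone convergence, this gives
\[
E\big[K_T-K_\tau+\br N_T-\br N_\tau\,\big|\,\F_\tau\big]\le e^{2\beta R}\big(1+c\,E[H_T-H_\tau|\F_\tau]\big).\qedhere
\]
\end{proof}

\section{Comparison and uniqueness.}\label{sec:comparison}

Let $Y$ be a subsolution or a supersolution with $|Y|\le R$. Then $N\in BMO$, so $\Gamma\in BMO$ by \eqref{eq:growth}. We work under the measure
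\[
Q=Q^Y=\mathcal E(\Gamma)_T\cdot P .
\]
We write $dX\succeq dB$ when $X-B$ is a local $Q$-submartingale. This relation is preserved when both sides are multiplied by a nonnegative, locally bounded, progressive process.

Let $Y'$ be any continuous semimartingale with $|Y'|\le R$, and let $D=Y-Y'$. By Girsanov's theorem, $m=N-N'-\br{\Gamma,N-N'}$ is a local $Q$-martingale. So \eqref{eq:taylor} says that
\begin{equation}\label{eq:diff}
dD=dm+dK'-dK+dI,\qquad\text{where}\quad|dI|\le\lambda\big(|D|\,dA+d\br D\big).
\end{equation}
From here on, the drift is used only through \eqref{eq:growth}, \eqref{eq:taylor}, \eqref{eq:diff} and the growth condition \Agr. The next proposition absorbs the error term $dI$ into a convex function of $D$.

\begin{proposition}\label{prop:test}
There is $\delta=\delta(R,\lambda,a)\in(0,1)$ with the following property. If $Y$ is as above and $Y'$ is a supersolution with $|Y'|\le R$, there are a continuous semimartingale $X$ and a progressive process $p$ such that
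\[
\delta D^+\le X\le\frac{D^+}{2R},\qquad 0\le p\le1_{\{D>0\}},\qquad dX\succeq-p\,dK+\half d\br X .
\]
\end{proposition}

\begin{proof}
Set $\mu=2\lambda+1$, $\kappa=\lambda e^{2R\mu}$, $\delta=\frac1{2R}e^{-\kappa a-2R\mu}$, and
\[
X=\delta e^{\kappa A}\,\frac{e^{\mu D^+}-1}{\mu},\qquad p=\delta e^{\kappa A+\mu D}\,1_{\{D>0\}} .
\]
Since $D\le2R$, we have $p\le\frac1{2R}\le1$. Since $x\le(e^{\mu x}-1)/\mu\le xe^{\mu x}$ for $x\ge0$, we have $\delta e^{\kappa A}D^+\le X\le pD^+$. This gives the bounds on $X$, and also $\kappa X\ge\lambda p|D|$.

Apply the It\^o--Tanaka formula and drop the local time, which is increasing. Then use \eqref{eq:diff} with $dK'\ge0$:
\begin{align*}
dX&\succeq\kappa X\,dA+p\,dD+\tfrac\mu2\,p\,d\br D\\
&\succeq(\kappa X-\lambda p|D|)\,dA-p\,dK+\big(\tfrac\mu2-\lambda\big)p\,d\br D
\ \succeq\ -p\,dK+\half p\,d\br D .
\end{align*}
Finally, $d\br X=p^2d\br D\le p\,d\br D$.
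\end{proof}

\begin{theorem}\label{thm:comparison}
If $Y$ is a subsolution and $Y'$ is a supersolution, then $Y\le Y'$. In particular, \eqref{eq:rbsde} has at most one solution.
\end{theorem}

\begin{proof}
Choose $R\ge1$ bounding both processes, and take $X,p$ from Proposition \ref{prop:test}. Where $p>0$ we have $Y>Y'\ge L$, so $p\,dK\le0$. Hence $X$ is a bounded nonnegative $Q$-submartingale. As $Y_T\le\xi\le Y'_T$, we have $X_T=0$. So $X=0$, and therefore $D^+=0$.

By Proposition \ref{prop:bmo}, a solution is also a subsolution. Uniqueness of $Y$ follows, and $Y$ determines $N$ and $K$.
\end{proof}

\section{Existence.}\label{sec:existence}

\subsection{Principle.}

A supersolution can fail to be a solution in two ways: it may end above $\xi$, or $K$ may increase away from the obstacle. We measure both failures by the value $U\ge0$ of one optimal stopping problem under $Q^Y$. The two halves of the estimate \eqref{eq:diff} then play opposite roles. One shows that a fixed fraction of $U$ can be subtracted from $Y$ without losing the supersolution property. The other, through Proposition \ref{prop:test}, shows that $U$ is at least a fixed fraction of the excess of $Y$ over any other supersolution.

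\subsection{Barriers.}

Let $b=1+\|\xi\|_\infty+\|L^+\|_\infty$, and let $u:\R_+\to[b,\infty)$ be the inverse of $y\mapsto\int_b^ydx/\varphi(x)$, so that $u'=\varphi(u)$. The process
\[
Y^0=u(a-A)
\]
takes values in $[b,u(a)]$ and has no martingale part. By \Agr, the processes $K$ associated with $Y^0$ and with $-Y^0$ satisfy, respectively,
\[
dK=\big[r^2\varphi(Y^0)-f(t,Y^0,0)\big]dC\ge0,\qquad
dK=\big[-r^2\varphi(Y^0)-f(t,-Y^0,0)\big]dC\le0 .
\]
So $Y^0$ is a supersolution and $-Y^0$ is a subsolution. From now on we fix $R=u(a)+1$, with the corresponding $\lambda$ and $\delta$, and we let $\Y$ be the set of supersolutions $Y\le Y^0$. By Theorem \ref{thm:comparison},
\begin{equation}\label{eq:range}
1-R\le Y\le R-1\qquad\text{for all }Y\in\Y .
\end{equation}

\subsection{Underlying stopping problem.}

Given $Y\in\Y$, set $G=(Y-L)\wedge1$ and $\zeta=(Y_T-\xi)\wedge1$, so that $0\le\zeta\le G_T$. Let $S$ be the Snell envelope under $Q=Q^Y$ of the bounded pair $(e^{-K-G},\,e^{-K_T-\zeta})$, and define $U$ by
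\[
S=e^{-K-U}.
\]

\begin{proposition}\label{prop:snell}
$U$ is the largest continuous semimartingale $X$ such that
\begin{equation}\label{eq:U}
0\le X\le G,\qquad X_T\le\zeta,\qquad dX\succeq-dK+\half d\br X .
\end{equation}
If $U=0$, then $Y$ is a solution of \eqref{eq:rbsde}.
\end{proposition}

\begin{proof}
By It\^o's formula,
\[
d(e^{-K-X})=-e^{-K-X}\big(dK+dX-\half d\br X\big).
\]
So for $X\ge0$, the last condition in \eqref{eq:U} means that the bounded process $e^{-K-X}$ is a $Q$-supermartingale. The conditions $X\le G$ and $X_T\le\zeta$ mean that it dominates the pair defining $S$. Hence \eqref{eq:U} implies $X\le U$, by minimality of $S$. Since $X=0$ satisfies \eqref{eq:U}, we get $U\ge0$, and then $U$ satisfies \eqref{eq:U} too.

Suppose $U=0$. By (b), $\zeta=U_T=0$, that is, $Y_T=\xi$. Moreover $S=e^{-K}$, so $dJ=e^{-K}dK$. By (b) again, this measure vanishes on $\{S>e^{-K-G}\}=\{Y>L\}$.
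\end{proof}

\subsection{Improvement of a supersolution.}

Set $\varepsilon=\frac1{2\lambda}e^{-\lambda a}$ and $\theta=\varepsilon e^{\lambda A}$, so that $\varepsilon\le\theta\le\frac1{2\lambda}\le1$. For $Y\in\Y$, define
\[
\Phi(Y)=Y-\theta U .
\]

\begin{proposition}\label{prop:step}
Let $q=1-\varepsilon\delta\in(0,1)$. For all $Y,Y'\in\Y$,
\[
\Phi(Y)\in\Y\qquad\text{and}\qquad\big(\Phi(Y)-Y'\big)^+\le q\,(Y-Y')^+ .
\]
\end{proposition}

\begin{proof}
Write $\widehat Y=\Phi(Y)$ and $D=Y-\widehat Y=\theta U$. Since $0\le D\le G\le1$ and $D_T\le\zeta$, we have $L\le\widehat Y\le Y^0$ and $\widehat Y_T\ge\xi$. By \eqref{eq:range}, $|\widehat Y|\le R$. Next, \eqref{eq:U} gives
\[
dD=\lambda D\,dA+\theta\,dU\succeq\lambda D\,dA-\theta\,dK+\tfrac\theta2\,d\br U
\succeq-dK+\lambda\big(D\,dA+d\br D\big),
\]
because $\theta\le1$ and $\lambda\,d\br D=\lambda\theta^2d\br U\le\frac\theta2d\br U$. On the other hand, by \eqref{eq:diff}, the finite variation part of $D$ under $Q$ is $\widehat K-K+I$. Therefore
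\[
d\widehat K\ge\lambda\big(D\,dA+d\br D\big)-dI\ge0,
\]
and $\widehat Y\in\Y$.

Now let $X$ be given by Proposition \ref{prop:test} for the pair $(Y,Y')$. We have $(Y-Y')^+\le(Y-L)\wedge2R$ and $(Y_T-Y'_T)^+\le(Y_T-\xi)\wedge2R$, so $0\le X\le G$ and $X_T\le\zeta$. Also $p\,dK\le dK$. Thus $X$ satisfies \eqref{eq:U}, and
\[
U\ge X\ge\delta\,(Y-Y')^+ .
\]
It follows that $\widehat Y-Y'\le Y-Y'-\varepsilon\delta(Y-Y')^+\le q\,(Y-Y')^+$.
\end{proof}

\subsection{Existence theorem.}

\begin{theorem}\label{thm:main}
Under \Areg{} and \Agr, the reflected BSDE \eqref{eq:rbsde} has a unique solution $(Y,N,K)$ with $Y$ bounded, and $N\in BMO$. The iterates $Y^{k+1}=\Phi(Y^k)$, started from $Y^0$, satisfy $0\le Y^k-Y\le2Rq^k$.
\end{theorem}

\begin{proof}
\emph{Step 1: convergence.} The sequence $(Y^k)$ is decreasing and lies in $\Y$. By Proposition \ref{prop:step},
\begin{equation}\label{eq:rate}
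(Y^k-Y')^+\le2Rq^k\qquad\text{for every }Y'\in\Y .
\end{equation}
Taking $Y'=Y^j$ with $j\ge k$ gives $0\le Y^k-Y^j\le2Rq^k$. So $Y^k$ converges uniformly to a continuous adapted process $Y$, at the stated rate. By \eqref{eq:rate}, $Y\le Y'$ for every $Y'\in\Y$.

\emph{Step 2: the limit is a supersolution.} By Proposition \ref{prop:bmo} and \eqref{eq:growth}, the expected total variation of $V(Y^k,N^k)+K^k$ is bounded by a constant $c_1$ independent of $k$. It\^o's formula for $(Y^k-Y^j)^2$ then gives, for $j\ge k$,
\[
E\br{N^k-N^j}_T\le(2Rq^k)^2+4c_1\cdot2Rq^k .
\]
So $N^k$ converges in $\mathcal H^2$ to a martingale $N$. The martingale $\Gamma$ of the pair $(Y,N)$ is in $\mathcal H^2$ by \eqref{eq:growth}. Hence \eqref{eq:taylor} and the Kunita--Watanabe inequality show that $V(Y^k,N^k)-V(Y,N)$ tends to $0$ in expected total variation. Consequently
\[
K^k=Y^k_0-Y^k-V(Y^k,N^k)+N^k\ \longrightarrow\ K:=Y_0-Y-V(Y,N)+N
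\]
uniformly in probability, and $K$ is continuous and increasing. The inequalities $L\le Y^k\le Y^0$ and $Y^k_T\ge\xi$ pass to the limit, so $Y\in\Y$.

\emph{Step 3: the limit is a solution.} Since $\Phi(Y)\in\Y$, Step 1 gives $Y\le\Phi(Y)=Y-\theta U$. Thus $U=0$, and $Y$ is a solution by Proposition \ref{prop:snell}. Uniqueness is Theorem \ref{thm:comparison}, and $N\in BMO$ by Proposition \ref{prop:bmo}.
\end{proof}

\section{Existence under the usual growth assumptions.}\label{sec:cases}

The existence theorems of \cite{Lio} assume that $\int_0^T|f(t,0,0)|\,dC_t$ is bounded and that $f$ is $\mathcal C^2$ in $(y,z)$, with
\begin{equation}\label{eq:der}
|f_y|\le\rho r^2,\quad|f_z|\le\rho'(h+|z|),\quad|f_{zz}|\le\Lambda,\quad|f_{yy}|\le\Lambda r^2,\quad|f_{yz}|\le\Lambda r .
\end{equation}
Here $\rho,\rho',\Lambda$ are constants or nondecreasing functions of $|y|$. The first three bounds imply \Areg, and the last two are not needed. We may replace $r^2$ by $r^2+|f(\cdot,0,0)|$, which keeps $A$ bounded. To apply Theorem \ref{thm:main}, it remains to find $\varphi$ in \Agr.

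\paragraph{Case of $f$ Lipschitz in $y$.}\ \\
In \cite[Theorem 11]{Lio}, the main existence theorem there, $\rho$ is constant. Take $\varphi(y)=1+\rho y$.

\paragraph{Case of $f$ monotone in $y$.}\ \\
In \cite[Theorem 14]{Lio}, there is a constant $\mu$ with
\[
(y'-y)\big(f(t,y',z)-f(t,y,z)\big)\le\mu r_t^2|y'-y|^2 .
\]
Take $\varphi(y)=1+\mu^+y$.

\paragraph{Case of $f$ slightly superlinear in $y$.}\ \\
Suppose that
\begin{equation}\label{eq:super}
|f(t,y,0)|\le|f(t,0,0)|+r_t^2\varphi_0(|y|),
\end{equation}
where $\varphi_0\ge1$ is nondecreasing and $\int_1^\infty dy/\varphi_0(y)=\infty$. Take $\varphi(y)=\int_y^{y+1}\varphi_0(x)\,dx$, which is continuous and lies between $\varphi_0(y)$ and $\varphi_0(y+1)$.

This is \cite[Theorem 13]{Lio}, read with the convention of \cite[Section 2]{Lio} that growth conditions in $y$ are weighted by $r$. The factor $r_t^2$ in \eqref{eq:super} is not printed in the statement of that theorem. If $C_T$ is bounded this makes no difference, since $r$ can be replaced by $r\vee1$. If $C_T$ is unbounded, the factor cannot be omitted.

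\begin{remark}
Here is a counterexample to the unweighted statement. Let $W$ be a Brownian motion and $n$ an independent, unbounded, positive integer-valued random variable. Set $M_t=W_{nt}$, $C_t=nt$ and $\sigma=h=1$, and use the filtration generated by $n$ and $M$. Let $T$ be the minimum of $1$ and the exit time of $M$ from $(-\frac\pi2,\frac\pi2)$, so that $M$ is bounded. Set $\ell_t=e^{n(1-t)}$ and $r^2=1/\ell$, so that $A_T\le1$. Choose a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$, and take
\[
f(t,y)=3y\,\chi(3y/\ell_t),\qquad\xi=1,\qquad L=0,\qquad\nu=g=0 .
\]
Then $0\le f\le3|y|$. The derivatives $f_y$ and $f_{yy}$ are bounded and vanish for $y\le\ell_t/6$. They are therefore bounded by a constant times $|y|r_t^2$, and \eqref{eq:der} holds.

The process $\underline Y=\ell\cos^2M$ satisfies $\underline Y_T\le1$ and has drift $\ell(1-3\cos^2M)\,dC$. Where $\cos^2M\ge\frac13$, we have $f(t,\underline Y)=3\ell\cos^2M$. So $\ell(1-3\cos^2M)+f(t,\underline Y)\ge0$ everywhere, and $\underline Y$ is a subsolution under each measure $P(\,\cdot\,|n=k)$. Under these measures $C_T$ is bounded and Theorem \ref{thm:comparison} applies. A bounded solution would thus satisfy $Y_0\ge\underline Y_0=e^n$, which is impossible.
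\end{remark}

\section{Conclusion.}

Existence and uniqueness for \eqref{eq:rbsde} both follow from the second order estimate \eqref{eq:taylor}, with a single Snell envelope at each step. The assumptions are slightly weaker than those of the existence theorems of \cite{Lio}: $f$ need not be differentiable in $y$, its growth in $y$ is restricted on one side only, and $L$ need not be a semimartingale. The construction also gives a uniform geometric rate, which depends on $(R,\lambda,a)$ but not on the $BMO$ norms of $\nu$ and $\int h\,dM$.

Like the proof in \cite{Lio}, ours needs $f_z$ to be Lipschitz in $z$. It does not replace monotone stability for drivers that are merely continuous. We have not revisited the special comparison theorem or the stability estimate of \cite{Lio}, neither of which is needed for existence.

\begin{thebibliography}{99}

\bibitem{BEK} P.~Barrieu and N.~El Karoui.
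Monotone stability of quadratic semimartingales with applications to unbounded general quadratic BSDEs.
\emph{Ann. Probab.}, 41(3B):1831--1863, 2013.

\bibitem{BE} P.~Briand and R.~Elie.
A simple constructive approach to quadratic BSDEs with or without delay.
\emph{Stochastic Process. Appl.}, 123(8):2921--2939, 2013.

\bibitem{DHK} S.~Drapeau, G.~Heyne and M.~Kupper.
Minimal supersolutions of convex BSDEs.
\emph{Ann. Probab.}, 41(6):3973--4001, 2013.

\bibitem{ElK} N.~El Karoui.
Les aspects probabilistes du contr\^ole stochastique.
In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour IX}, Lecture Notes in Math. 876, pages 73--238. Springer, 1981.

\bibitem{EKPPQ} N.~El Karoui, C.~Kapoudjian, E.~Pardoux, S.~Peng and M.-C.~Quenez.
Reflected solutions of backward SDE's, and related obstacle problems for PDE's.
\emph{Ann. Probab.}, 25(2):702--737, 1997.

\bibitem{HJ} B.~Hanouzet and J.-L.~Joly.
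Convergence uniforme des it\'er\'es d\'efinissant la solution d'une in\'equation quasi variationnelle abstraite.
\emph{C. R. Acad. Sci. Paris S\'er. A}, 286:735--738, 1978.

\bibitem{HIM} Y.~Hu, P.~Imkeller and M.~M\"uller.
Utility maximization in incomplete markets.
\emph{Ann. Appl. Probab.}, 15(3):1691--1712, 2005.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve.
\emph{Methods of Mathematical Finance}. Springer, 1998.

\bibitem{Kaz} N.~Kazamaki.
\emph{Continuous Exponential Martingales and BMO}.
Lecture Notes in Math. 1579. Springer, 1994.

\bibitem{KSS} B.~Kerimkulov, D.~\v{S}i\v{s}ka and \L.~Szpruch.
Exponential convergence and stability of Howard's policy improvement algorithm for controlled diffusions.
\emph{SIAM J. Control Optim.}, 58(3):1314--1340, 2020.

\bibitem{Kob} M.~Kobylanski.
Backward stochastic differential equations and partial differential equations with quadratic growth.
\emph{Ann. Probab.}, 28(2):558--602, 2000.

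\bibitem{KLQT} M.~Kobylanski, J.-P.~Lepeltier, M.-C.~Quenez and S.~Torr\`es.
Reflected BSDE with superlinear quadratic coefficient.
\emph{Probab. Math. Statist.}, 22(1):51--83, 2002.

\bibitem{LSM} J.-P.~Lepeltier and J.~San Martin.
Existence for BSDE with superlinear-quadratic coefficient.
\emph{Stochastics Stochastics Rep.}, 63(3--4):227--240, 1998.

\bibitem{Lio} A.~Lionnet.
Some results on general quadratic reflected BSDEs driven by a continuous martingale.
arXiv:1305.1345, version of October 2013.

\bibitem{Morlais} M.-A.~Morlais.
Quadratic BSDEs driven by a continuous martingale and applications to the utility maximization problem.
\emph{Finance Stoch.}, 13(1):121--150, 2009.

\bibitem{PX} S.~Peng and M.~Xu.
The smallest $g$-supermartingale and reflected BSDE with single and double $L^2$ obstacles.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 41(3):605--630, 2005.

\bibitem{PT} D.~Possama\"i and L.~Tangpi.
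A policy iteration algorithm for non-Markovian control problems.
arXiv:2409.04037, 2024.

\bibitem{Tev} R.~Tevzadze.
Solvability of backward stochastic differential equations with quadratic growth.
\emph{Stochastic Process. Appl.}, 118(3):503--515, 2008.

\bibitem{Xu} M.~Xu.
Backward stochastic differential equations with reflection and weak assumptions on the coefficients.
\emph{Stochastic Process. Appl.}, 118(6):968--980, 2008.

\bibitem{Zheng} S.~Zheng.
Well-posedness of quadratic RBSDEs and BSDEs with one-sided growth restrictions.
arXiv:2412.21172, 2024.

\end{thebibliography}

\end{document}
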